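\documentclass{llncs}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{times}

\spnewtheorem{clm}{Claim}{\bfseries}{\itshape}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\title{Threshold-Coloring of Planar Graphs without Short Cycles: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Suppose that each edge of a graph is labeled \emph{near} or \emph{far}. A
threshold-coloring assigns integers to the vertices so that the near edges are
exactly the edges whose ends differ by at most a given threshold. Alam,
Chaplick, Fijav\v{z}, Kaufmann, Kobourov and Pupyrev showed that eight colors
and threshold two suffice for every labeling of a planar graph of girth at
least ten. We give a short, self-contained proof of their theorem. A single
reduction replaces their families of reducible stars and trees, and the sum of
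two inequalities replaces their discharging procedure. The proof applies to all
graphs of maximum average degree less than $5/2$.
\end{abstract}

\section{Introduction}

In a proper coloring of a graph, every edge asks that its ends be colored
differently. Threshold-coloring has two kinds of edges: some ask for colors
that are close together, and the others for colors that are far apart. The
notion is due to Alam~{\em et~al.}~\cite{ACFKKP13}, who were motivated by
frequency assignment and by contact representations of graphs with unit cubes.
Small dense graphs such as $K_4$ admit requests that cannot all be met. The
main theorem of~\cite{ACFKKP13} says that this never happens in a planar graph
of girth at least $10$, even if only eight colors are available. In this paper
we give a simpler proof of that theorem.

\subsection{Problem Definition}

Graphs are finite and simple. An \emph{edge-labeling} of $G=(V,E)$ declares
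each edge to be either \emph{near} or \emph{far}. Fix integers $r\ge 1$ and
$t\ge 0$, the \emph{range} and the \emph{threshold}. A coloring
$c:V\to\{0,\dots,r-1\}$ \emph{satisfies} a near edge $uv$ if
$|c(u)-c(v)|\le t$, and it satisfies a far edge $uv$ if $|c(u)-c(v)|>t$. It is
an \emph{$(r,t)$-threshold-coloring} if it satisfies all edges. We call $G$
\emph{$(r,t)$-total-threshold-colorable} if each of its edge-labelings admits
such a coloring.

We call $G$ \emph{sparse} if $4|E(H)|<5|V(H)|$ for every nonempty subgraph $H$
of $G$, that is, if the maximum average degree of $G$ is less than $5/2$.

\subsection{Related Work}

We know of two earlier proofs of the theorem. The original
one~\cite[Theorem~3]{ACFKKP13} (see~\cite{ACFKKPT17} for the journal version of
that paper) shows that long paths, two families of subdivided stars and two
further types of trees are reducible. It then discharges in two phases, sorts
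the vertices of degree $3$ by the lengths of the paths that leave them, and
makes further reductions for the vertices that may end with negative charge.

The second proof combines two later results. Alam, Kobourov, Pupyrev and
Toeniskoetter~\cite[Lemma~1]{AKPT14} show that a graph is
$(5,1)$-total-threshold-colorable if deleting some set of vertices at pairwise
distance at least $3$ leaves a forest. Brandt~{\em et~al.}~\cite{BFKLSY16}
prove that every sparse graph has such a set. Renaming the five colors
$0,1,3,5,6$, in this order, turns a $(5,1)$-threshold-coloring into an
$(8,2)$-threshold-coloring. This route gives a smaller range, but the proof
in~\cite{BFKLSY16} needs the potential method on partially precolored graphs
as well as discharging. We use none of these results.

\subsection{Our Contribution}

Our contribution is the proof. Its form for sparse graphs already follows
from~\cite{AKPT14,BFKLSY16}, as explained above. There are two new steps.

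\begin{enumerate}
\item We treat each component of the subgraph induced by the vertices of
degree at least $3$ as a unit. If the component is a tree, we color all of it
with two colors, and then change the color of at most one vertex
(Claim~\ref{cl:tree}). This is our only reduction that removes vertices of
degree at least $3$.

\item We show that this reduction leaves nothing to discharge: the
contradiction comes from adding two inequalities.
\end{enumerate}

The preparatory Claims~\ref{cl:1}--\ref{cl:deg}, with the special role of the
colors $1,3,4,6$, are versions of observations in~\cite{ACFKKP13}. Coloring a
tree by the parity of its far edges also appears there, and our proof of
Claim~\ref{cl:2} follows the way paths of length $2$ are colored
in~\cite{ACFKKP13,AKPT14}. Reducing and counting over connected subgraphs of
unbounded size is a known device in other coloring problems; compare the soft
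components and feeding areas of Borodin~{\em et~al.}~\cite{BIMOR10}.

\section{Planar Graphs without Short Cycles}

\begin{theorem}[Alam~{\em et~al.}~\cite{ACFKKP13}]
\label{thm:main}
Every planar graph of girth at least $10$, and more generally every sparse
graph, is $(8,2)$-total-threshold-colorable.
\end{theorem}

Planar graphs of girth at least $10$ are indeed sparse. Consider a nonempty
subgraph with $n$ vertices and $e$ edges, drawn with $f$ faces. If it is a
forest, then $e<n$. Otherwise the boundary of each face contains a cycle, so
$10f\le 2e$, and Euler's inequality $n-e+f\ge 2$ gives $4e\le 5(n-2)$.

The proof for sparse graphs has three parts. We first color paths of length at
most $3$. We then use these paths to restrict the structure of a smallest
counterexample. Finally we count its edges and find that it is not sparse.

\paragraph{Extending a coloring.}
From now on the colors are $0,\dots,7$ and the threshold is $2$. We divide the
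colors into two \emph{sides}, $\{0,1,2,3\}$ and $\{4,5,6,7\}$, and say that a
colored vertex lies on the side of its color. The colors $1$ and $6$ are the
\emph{poles}, and the colors $3$ and $4$ are \emph{central}. Thus each side has
one pole and one central color. The next three claims hold for any labels on
the edges.

\begin{clm}
\label{cl:1}
Suppose that one end of an edge is colored with a pole. Then the edge is
satisfied if and only if it is near and its ends lie on the same side, or it is
far and they lie on opposite sides. In particular, given any color at one end
of an edge, exactly one pole at the other end satisfies the edge.
\end{clm}

\begin{proof}
The colors within distance $2$ of $1$ are $0,1,2,3$, and those within distance
$2$ of $6$ are $4,5,6,7$.
\end{proof}

\begin{clm}
\label{cl:2}
Let $uwv$ be a path whose ends are colored, exactly one of them with a central
color. Then some color of $w$ satisfies both edges.
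\end{clm}

\begin{proof}
Say $c(u)$ is central. Two non-central colors are within distance $2$ exactly
when they lie on the same side. Hence, on one of the two sides, every
non-central color of $w$ satisfies $wv$. On that side, take $2$ or $5$ if $uw$
is near, and take $0$ or $7$ if $uw$ is far. This satisfies $uw$, since $2$ and
$5$ are within distance $2$ of both central colors, and $0$ and $7$ are within
distance $2$ of neither.
\end{proof}

\begin{clm}
\label{cl:3}
Let $uxyv$ be a path, or a triangle with $u=v$. Suppose that $u$ and $v$ are
colored and that $c(u)$ is a pole or is central. Then some colors of $x$ and
$y$ satisfy all three edges.
\end{clm}

\begin{proof}
If $c(u)$ is central, give $y$ the pole that satisfies $yv$ and apply
Claim~\ref{cl:2} to $uxy$. If $c(u)$ is a pole, then on one of the two sides
every color of $x$ satisfies $ux$. Give $x$ the pole of that side if $c(v)$ is
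central, and the central color of that side otherwise. Now apply
Claim~\ref{cl:2} to $xyv$.
\end{proof}

\paragraph{Reducible configurations.}
Suppose that the theorem fails. Among the edge-labeled sparse graphs with no
$(8,2)$-threshold-coloring, let $G=(V,E)$ have the fewest vertices. Subgraphs
of sparse graphs are sparse, so after deleting any nonempty set of vertices we
can color the rest of $G$ with all its edges satisfied.

\begin{clm}
\label{cl:deg}
Every vertex of $G$ has degree at least $2$, and $G$ has no path $xyz$ whose
three vertices all have degree $2$.
\end{clm}

\begin{proof}
If $x$ has degree at most $1$, color $G-x$ and give $x$ a suitable pole by
Claim~\ref{cl:1}. If $xyz$ is such a path, let $v\neq y$ be the other neighbor
of $z$, and color $G-\{y,z\}$. In this graph $x$ has at most one neighbor, so we
may recolor $x$ with a pole. Then Claim~\ref{cl:3} applies to $xyzv$. In both
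cases we have colored $G$, a contradiction.
\end{proof}

Let $B$ be the set of vertices of degree at least $3$. For $k\in\{2,3\}$, a
\emph{$k$-link} is a path with $k$ edges whose ends are in $B$ and whose inner
vertices have degree $2$; the two ends of a $3$-link may coincide. By
Claim~\ref{cl:deg}, each vertex and each edge outside $G[B]$ lies on exactly
one link. For a component $T$ of $G[B]$, let $s(T)$ be the number of ends of
$2$-links that lie in $T$. Here every $2$-link contributes separately, and it
contributes $2$ if both its ends are in $T$.

\begin{clm}
\label{cl:tree}
If a component $T$ of $G[B]$ is a tree, then $s(T)\ge 4$.
\end{clm}

\begin{proof}
Suppose that $s(T)\le 3$. Delete $T$ and the inner vertices of all links with
an end in $T$, and color the remaining graph. It remains to satisfy the edges
of $T$ and of these links; below we consider no other links.

Give one vertex of $T$ either pole and propagate along the edges using
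Claim~\ref{cl:1}. This yields two colorings of $T$ by poles, each satisfying
the edges of $T$, that put every vertex of $T$ on opposite sides. Given one of
them, call a $2$-link \emph{good} if its ends lie on the same side and its two
labels agree, or its ends lie on opposite sides and its two labels differ. Call
it \emph{bad} otherwise. By Claim~\ref{cl:1}, a suitable pole at the inner
vertex of a good link satisfies both of its edges.

A $2$-link with one end in $T$ is bad for exactly one of the two colorings, and
a $2$-link with two ends in $T$ is bad for at most two. The two colorings
therefore have at most $s(T)\le 3$ bad links in total, so one of them has at
most one bad link. Use that coloring.

If there is a bad link, write it as $uwv$ with $u\in V(T)$, and make exactly
one of its ends central: if $c(v)$ is central do nothing, and otherwise recolor
$u$ with the central color of its own side. No vertex changes sides, so good
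links stay good. Every edge of $T$ still has a pole at one end, so it stays
satisfied by Claim~\ref{cl:1}.

Now complete the good $2$-links with poles and the bad one, if any, by
Claim~\ref{cl:2}. Complete each $3$-link by Claim~\ref{cl:3}, taking for $u$ an
end in $T$. Distinct links share no inner vertex, so we have colored $G$, a
contradiction.
\end{proof}

\paragraph{Counting.}
Let $G[B]$ have $b$ vertices and $m$ edges, and let $p$ and $q$ be the numbers
of $2$-links and $3$-links of $G$. Then $|V|=b+p+2q$ and $|E|=m+2p+3q$. Summing
the degrees of the vertices in $B$ gives
\begin{equation}
\label{eq:deg}
2m+2p+2q\ \ge\ 3b .
\end{equation}
Each component $T$ of $G[B]$ has $|E(T)|+s(T)/4\ge|V(T)|$. For a tree this is
Claim~\ref{cl:tree}, and any other connected graph has at least as many edges
as vertices. The numbers $s(T)$ add up to $2p$, so $m+p/2\ge b$, that is,
\begin{equation}
\label{eq:comp}
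2m+p\ \ge\ 2b .
\end{equation}
Adding~\eqref{eq:deg} and~\eqref{eq:comp}, we get
\[
4|E|-5|V|\ =\ 4m+3p+2q-5b\ \ge\ 0 .
\]
Thus $G$ is not sparse. This contradiction proves
Theorem~\ref{thm:main}.\hfill\qed

\section{Conclusion and Open Problems}

We reproved that planar graphs of girth at least $10$ are
$(8,2)$-total-threshold-colorable. The argument rests on the fact that a tree
has two opposite colorings by poles, and that one of them meets all but at most
one of three demands. We close with two questions.

\begin{enumerate}
\item Alam~{\em et~al.}~\cite{ACFKKP13} ask for the smallest girth that makes
planar graphs total-threshold-colorable. In Claim~\ref{cl:tree} only one vertex
of the tree receives a central color. Can one reach girth $9$ by allowing
several?

\item Is there an equally short proof that sparse graphs are
$(5,1)$-total-threshold-colorable? Our argument uses two colors, each close to
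exactly the colors that are far from the other, and two further central colors.
It does not carry over directly to five colors.
\end{enumerate}

\end{document}
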